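# STRONG LAWS AND LARGE DEVIATIONS FOR PLANAR RANDOM WALK HOLES

Claude

*Autonomous unpublished manuscript*

We count the holes and the lattice holes of area at least $A$ left by $2n$ steps of planar simple random walk. With $x=n/A$, Beneš proved that their number is asymptotic in probability to $2\pi x/\log^2x$ when $x$ is a small power of $n$. We show that, for $x$ increasing to infinity with $n$, the law of large numbers holds almost surely if and only if $\log x/\log\log n\to\infty$. Bounded areas are included, with a constant depending on $A$. When the strong law fails, we compute the almost sure lower and upper limits. The proof rests on two estimates that are uniform in $A$: the exact polynomial rate of the lower deviations, and the logarithm of the upper tail up to constant factors.

**1. Introduction.** Let $S$ be simple random walk on $\mathbb Z^2\subset\mathbb C$, started at $0$ and interpolated linearly, and let $S[s,t]$ be its trace between times $s$ and $t$. Following [2], the *holes* of $S[0,2n]$ are the bounded components of $\mathbb C\setminus S[0,2n]$, and its *lattice holes* are the finite nearest-neighbor components of the set of unvisited sites. Area means Lebesgue measure in the first case and cardinality in the second. We treat both cases together and write
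$$N_n(A)=\#\{\text{(lattice) holes of }S[0,2n]\text{ of area}\ge A\},\qquad x=n/A,\qquad L=\log x .$$
A real number $A$ is *admissible* if $A\ge2$ for holes and $A\ge1$ for lattice holes. Areas are integers, so this leaves out only the holes that are unit squares, which the walk can never subdivide.

Beneš [2, Theorem 1.1] proved that there is a $\delta_0>0$ such that, for both kinds of holes and $0<\delta\le\delta_0$,
$$\frac{\log^2(n^\delta)}{n^\delta}\,N_n(n^{1-\delta})\xrightarrow{P}2\pi\qquad\text{as }n\to\infty. \tag{1.1}$$
In Section 3 we construct a constant $c(A)$ for each kind of hole. We set
$$Z_n(A)=\frac{L^2}{c(A)\,x}\,N_n(A).$$
With $\mathcal E(\phi)=\frac12\int|\nabla\phi|^2$, we define for $0<b<1$
$$I(b)=\inf\Big\{\mathcal E(\phi):\ \phi\in H^1(\mathbb R^2),\ \int\phi^2=1,\ \int\phi^2e^{-2\pi\phi^2}\le b\Big\}.$$
This function extends to a decreasing homeomorphism of $[0,1]$ onto $[0,\infty]$ (see the Appendix). We prove two theorems.

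THEOREM 1.1. *The function $c$ is bounded between two positive constants, and $c(A)\to2\pi$ as $A\to\infty$. Let $x_n\to\infty$ be nondecreasing, with $A_n=n/x_n$ admissible, and put*
$$\alpha=\liminf_{n\to\infty}\frac{\log x_n}{\log\log n},\qquad \beta=\liminf_{n\to\infty}\frac{\log x_n}{\log\log\log n}.$$
*Then, almost surely,*
$$\liminf_{n\to\infty}Z_n(A_n)=I^{-1}(1/\alpha),\qquad \limsup_{n\to\infty}Z_n(A_n)=\begin{cases}(1-1/\beta)^{-2},&1<\beta\le\infty,\\ \infty,&\beta\le1.\end{cases}$$
*In particular, $Z_n(A_n)\to1$ almost surely if and only if $\alpha=\infty$. In that case $\sup_A|Z_n(A)-1|\to0$ almost surely, where the supremum is over all admissible $A\le A_n$.*

Thus (1.1) holds almost surely, simultaneously for all $0<\delta<1$. It also holds almost surely with $n^\delta$ replaced by $\exp((\log\log n)^2)$, but not with $n^\delta$ replaced by any power of $\log n$.

THEOREM 1.2. (a) *For $0<b<1$, as $x\to\infty$, uniformly in admissible $A$,*
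$$\mathbb P(Z_n(A)\le b)=x^{-I(b)+o(1)}.$$

(b) *There is a constant $K$ such that for all $n$, all admissible $A$ and all $K\le\lambda\le L-K$,*
$$\exp(-Kxe^{-\lambda})\le\mathbb P\big(N_n(A)\ge c(A)x/\lambda^2\big)\le\exp(-xe^{-\lambda}/K).$$

Part (b) covers every excess over $c(A)x/L^2$ from order $x/L^3$ to order $x$. For fixed $b>1$, it says that $-\log\mathbb P(Z_n(A)\ge b)$ is of order $x^{1-1/\sqrt b}$. The two parts also give $Z_n(A)\to1$ in probability whenever $x\to\infty$.

The Brownian counterpart of (1.1) is due to Le Gall [13], after work of Mountford [15]. Mean numbers of small lattice holes were studied by Caser and Hilhorst [5]. Guillaume [8] has proved strong laws for the holes of the Wiener sausage as the radius shrinks at a fixed time, and lists the almost sure behavior for growing time as open. Deviation estimates like ours are known for the *volume* of the sausage and of the range: see [3, 14] for the lower tail and [1, 16] for the upper tail. The volume is monotone and subadditive, whereas the number of holes is neither. We use (1.1) only to identify the limit $2\pi$ of $c$, which also shows that $c$ is positive.

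The argument has four steps.

1. Discard the holes of large diameter by a deterministic bound. The remaining count is a sum of bounded local functions of the path.

2. Cut the walk into blocks at exit times of disks, and compute the mean count of one block to second order.

3. Condition on the endpoints of the blocks and use concentration, as van den Berg, Bolthausen and den Hollander [3] did for the sausage. This expresses $N_n(A)$ through a single quantity $J$, which measures how much the blocks overlap.

4. Estimate both tails of $J$.

Section 2 collects notation and quoted results. The first two steps are taken in Section 3, the third in Section 4 and the fourth in Section 5. The theorems are proved in Section 6.

**2. Definitions and tools.** The letter $K$ denotes a large constant whose value may change. Neither $K$ nor the constants in $O(\cdot)$ depend on $A$, which is always admissible. The disk $D(y,r)$ is open. For a function $f$ on $\mathbb Z^2$, $\|f\|_p$ is its $\ell^p$ norm, and $\Delta f(v)$ is the average of $f$ over the neighbors of $v$, minus $f(v)$.

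We use the inequalities of Hoeffding, Azuma, Bernstein and McDiarmid (see [4]), and the following standard facts (see [10, Chapters 1, 2] and [11, Chapters 4, 6]). The potential kernel $a$ satisfies $a(0)=0$, $\Delta a=\delta_0$ and
$$a(v)=\tfrac2\pi\log|v|+\text{const}+O(|v|^{-2}). \tag{2.1}$$
If $h>0$ is harmonic in $D(y,d)$ and $|v-y|\le d/2$, then
$$h(y)\le Kh(v),\qquad h(v)=h(y)\big(1+O(|v-y|/d)\big). \tag{2.2}$$
If $T$ is the hitting time of $D(y,r)$, $\mathrm{hm}$ is harmonic measure from infinity on $D(y,r)\cap\mathbb Z^2$, and $t=|v-y|/r\ge K$, then
$$\mathbb P^v(S(T)=u)=\mathrm{hm}(u)\big(1+O(t^{-1}\log t)\big). \tag{2.3}$$
The exit time $\xi$ of $D(0,\varrho)$ has mean $\varrho^2+O(\varrho)$, and $\xi/\varrho^2$ has exponential tails, uniformly in $\varrho\ge1$.

By [2, Proposition 2.1], $S$ can be coupled with a standard planar Brownian motion $B$ so that
$$\mathbb P\Big(\sup_{t\le n}|B(t)-S(2t)|\ge n^{1/4}\log^2n\Big)\le Ke^{-(\log n)^2/K}. \tag{2.4}$$

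THEOREM 2.1 (Donsker and Varadhan [6]). *Let $\mu_t=t^{-1}\int_0^t\delta_{B(u)}\,du$, and give the probability measures the weak topology.*

1. *If $\phi\in C_c^\infty(\mathbb R^2)$, $\int\phi^2=1$, and $\mathcal O$ is a neighborhood of $\phi^2dz$, then $\liminf t^{-1}\log\mathbb P(\mu_t\in\mathcal O)\ge-\mathcal E(\phi)$.*
2. *If $\mu_t^{\mathbb T}$ is the projection of $\mu_t$ to a flat torus $\mathbb T$ and $\mathcal S$ is closed, then $\limsup t^{-1}\log\mathbb P(\mu^{\mathbb T}_t\in\mathcal S)\le-\inf\{\mathcal E(\phi):\phi\in H^1(\mathbb T),\ \phi^2dz\in\mathcal S\}$.*

A *trace* is a finite union $\omega$ of closed lattice edges. Put $Q=\{0\}$ for holes and $Q=[-\frac12,\frac12]^2$ for lattice holes. From now on, the holes of $\omega$ are the bounded components of $\mathbb C\setminus(\omega+Q)$. In the second case they correspond to the lattice holes, and their Lebesgue measure is the lattice area. The *cell* of $y\in\mathbb Z^2$ is $y+(0,1)^2$ in the first case and $y+(-\frac12,\frac12)^2$ in the second. The area of a hole is the number of cells it contains.

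For a large parameter $w$, put
$$r=w\sqrt A,\qquad R=w^3r,$$
and call a hole *long* if its diameter exceeds $r/2$. If the cell of $y$ lies in a hole of $\omega$ that is not long and has area $A'\ge A$, let $f_y(\omega)=A/A'$. Otherwise let $f_y(\omega)=0$. Then
$$\Sigma(\omega):=\sum_yf_y(\omega)=A\cdot\#\{\text{holes of }\omega\text{ of area}\ge A\text{ that are not long}\}.$$
We have $0\le f_y\le1$. The value $f_y(\omega)$ depends only on the edges of $\omega$ with both ends in $D(y,r)$, and it vanishes if there are none.

We say that $\omega$ *seals* $y$ if the cell of $y$ lies in $\omega+Q$ or in a hole of area less than $A$. In that case $f_y(\omega')=0$ for every trace $\omega'\supset\omega$.

**3. Long holes and the holes of one block.** Two ideas used here also appear in the work of Holden, Nacu, Peres and Salisbury [9] on Brownian components. The first is that components crossing an annulus are separated by pieces of the path. The second is that a component is exponentially unlikely to survive many excursions.

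3.1. *Long holes.*

LEMMA 3.1. *If $E$ is a union of $V$ compact connected sets of diameter at most $\rho$, then $\mathbb C\setminus E$ has at most $KV$ bounded components of diameter greater than $10\rho$.*

PROOF. Such a component has a boundary point in $E$. So it meets $D(p,\rho)$ for one of the at most $KV$ points $p\in\rho\mathbb Z^2$ within distance $\rho$ of $E$. It then contains a simple arc crossing the annulus $\{\rho\le|z-p|\le5\rho\}$.

Fix $p$, and suppose that $k\ge2$ components contain such arcs. The arcs cut the annulus into $k$ sectors. The circle $|z-p|=3\rho$ separates the two boundary circles, so each sector contains an arc of this circle joining its two sides. The ends of that arc lie in different components, so the arc meets one of the $V$ sets. This set lies in the open annulus and avoids the $k$ crossing arcs, so it is confined to the sector. Hence $k$ is at most the number of sets that meet the circle. Each set meets at most $K$ of these circles, and we sum over $p$. □

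Let $\sigma_0=0$, let $\sigma_j$ be the first integer time after $\sigma_{j-1}$ at which $S$ is at distance at least $r/50$ from $S(\sigma_{j-1})$, and let $V_r(t)=\min\{j\ge1:\sigma_j\ge t\}$.

LEMMA 3.2. *For large $r$, $S[0,t]$ has at most $KV_r(t)$ long holes. If $n\ge r^2$, and $\xi$ is the exit time of $D(0,\varrho)$ with $\varrho\ge r$, then*
$$\mathbb P(V_r(4n)>Kn/r^2)\le e^{-n/r^2},\qquad \mathbb E[V_r(\xi)]\le K\varrho^2/r^2 .$$

PROOF. The sets $S[\sigma_{j-1},\sigma_j\wedge t]+Q$ have diameter at most $r/20$, so Lemma 3.1 applies. The variables $\sigma_j-\sigma_{j-1}$ are independent, and by Kolmogorov's inequality each is at least $r^2/5000$ with probability at least $1/2$. Hoeffding's inequality gives the tail bound. For the mean, stop the submartingale $|S(\sigma_j)|^2-j(r/50)^2$ at $j=V_r(\xi)$. Up to that index, $|S(\sigma_j)|\le2\varrho$. □

3.2. *Excursions.* An *excursion at $y$* runs from a visit to $D(y,r)$ until the next exit from $D(y,R)$. The value of $f_y$ on a path depends only on the successive excursions of the path at $y$. Let $\nu$ be the law of a random walk excursion started from $\mathrm{hm}$.

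LEMMA 3.3. *For large $w$, an excursion with law $\nu$ seals $y$ with probability at least $1/K$.*

PROOF. Take $y=0$. By (2.1) and optional stopping, the excursion misses $D(0,2\sqrt A)$ with probability at most $(\log w+K)/(4\log w-K)\le1/2$. It remains to seal $0$ from a point of this disk, before leaving $D(0,4\sqrt A)$.

If $A$ exceeds a suitable constant, the invariance principle gives probability at least $1/K$ of making a loop around the annulus $\{\sqrt A/4<|z|<\sqrt A/2\}$. This seals $0$, since $\pi A/4<A$. For the remaining admissible $A$, prescribe a path of bounded length that goes to $0$ and then around $[0,1]^2$. □

Let $\gamma_k$ be the mean of $f_y$ on the union of $k$ independent excursions with law $\nu$. By Lemma 3.3, $\gamma_k\le e^{-k/K}$. The numbers
$$\Gamma_0=\sum_{k\ge1}\gamma_k,\qquad \Gamma_1=\sum_{k\ge1}(k-1)\gamma_k$$
therefore lie in $[0,K]$. They depend only on $A$ and $w$.

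3.3. *One block.* A *block* is the path $\omega=S[0,\xi]$, where $\xi$ is the first integer time at which $S$ is outside $D(0,\varrho)$. Put
$$\Lambda=\log\frac{\varrho^2}{2A},\qquad \eta=\frac{\log\Lambda}{\Lambda},\qquad d=\varrho\Lambda^{-4}.$$
We assume that $\Lambda$ is large and that $\Lambda^2\le w\le\Lambda^4$, so that $R/d\le e^{-\Lambda/3}$. The *core* is $\mathcal C=\{y\in\mathbb Z^2:d\le|y|\le\varrho-d\}$. The other lattice points of $D(0,\varrho+d)$ form the *margin*, and there are $O(\varrho^2\Lambda^{-4})$ of them. If $|y|\ge\varrho+d$, the block misses $D(y,r)$.

Let $G$ be the Green's function of the walk killed on leaving $D(0,\varrho)$, and let $g=G(0,\cdot)$. For a possible exit point $z$, let $h(v)=\mathbb P^v(S(\xi)=z)$. The law $\mathbb P_z=\mathbb P(\cdot\mid S(\xi)=z)$ is that of the $h$-transformed walk. The function
$$q_z(y)=1_{\mathcal C}(y)\,g(y)h(y)/h(0)$$
is the expected number of visits to $y$ under $\mathbb P_z$, restricted to the core. For $y\in\mathcal C$, let $T$ be the hitting time of $D(y,r)$, and put
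$$\Lambda_y=\Lambda+\log\frac{2(1-|y/\varrho|^2)^2}{w^2}=\Lambda+O(\log\Lambda),\qquad\theta_y=\frac{6\log w}{\Lambda_y}.$$

LEMMA 3.4. *Uniformly in $z$,*
$$\|q_z\|_\infty\le K\log\Lambda,\qquad\|q_z\|_1+\|q_z\|_2^2\le K\varrho^2, \tag{3.1}$$
$$\mathbb E[q_{S(\xi)}]=g1_{\mathcal C},\qquad\|g-g1_{\mathcal C}\|_1\le K\varrho^2\Lambda^{-4}. \tag{3.2}$$
*Uniformly in $z$ and $y\in\mathcal C$,*
$$\mathbb P_z(T<\xi)=\frac{\pi q_z(y)}\Lambda(1+O(\eta)),\qquad \mathbb P_z(\omega\text{ does not seal }y\mid T<\xi)\le K\eta, \tag{3.3}$$
$$\mathbb E_z[f_y(\omega)\mid T<\xi]=\Gamma_0\theta_y-\Gamma_1\theta_y^2+O(\eta^3). \tag{3.4}$$

PROOF. Let $y\in\mathcal C$, and let $y'$ be a lattice point nearest to $\varrho^2/\bar y$. The function $a(v-y')+\frac2\pi\log(|y|/\varrho)$ is harmonic in $D(0,\varrho)$ and equals $a(v-y)+O(1/d)$ at its exit points. Since $G(v,y)=\mathbb E^v[a(S(\xi)-y)]-a(v-y)$, we get
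$$G(v,y)=\frac2\pi\log\frac{|\varrho^2-\bar yv|}{\varrho|v-y|}+O(d^{-1}+|v-y|^{-2}),\qquad v\neq y. \tag{3.5}$$
Thus $g(y)=\frac2\pi\log(\varrho/|y|)+O(1/d)\ge\Lambda^{-4}/K$ on the core, and $\|g1_{\mathcal C}\|_1=\varrho^2(1+O(\Lambda^{-4}))$. Since $\|g\|_1=\mathbb E[\xi]$, this proves the bound in (3.2). The identity there is clear.

Put $\delta=\min\{|y|,\varrho-|y|\}$. Before visiting $y$, the conditioned walk must visit a point $v$ with $\delta/4\le|v-y|<\delta/4+1$. From there, its expected number of visits to $y$ is $G(v,y)h(y)/h(v)$. By (2.2) and (3.5), $q_z(y)\le K\log(2\varrho/\delta)$, which gives (3.1).

By (3.5), $G(v,y)=\Lambda_y/\pi+O(\Lambda^{-2})$ at the entrance points of $D(y,r)$. Stopping at $T$, we find for $v\notin D(y,r)$ that
$$\mathbb P^v(T<\xi)=\frac{\pi G(v,y)}{\Lambda_y}\big(1+O(\Lambda^{-3})\big). \tag{3.6}$$
At the exit points of $D(y,R)$, this equals $1-\theta_y+O(\Lambda^{-3})$.

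Now let $v$ be $0$ or one of these exit points. Apply (2.3) to both terms on the right of
$$\mathbb P^v(T<\xi,S(T)=u)=\mathbb P^v(S(T)=u)-\mathbb E^v\big[\mathbb P^{S(\xi)}(S(T)=u);\xi<T\big].$$
The error in (2.3) is $O(e^{-\Lambda/4})$ for $v=0$ and $O(\Lambda^{-5})$ otherwise. So in both cases the left side is $\mathrm{hm}(u)\mathbb P^v(T<\xi)(1+O(\Lambda^{-3}))$. Also, $h=h(y)(1+O(e^{-\Lambda/3}))$ on $D(y,R+1)$, by (2.2). The conditioned walk started at $v$ therefore makes a next excursion, equal to a given path $e$, with probability
$$\nu(e)\,\mathbb P^v(T<\xi)\,\frac{h(y)}{h(v)}\big(1+O(\Lambda^{-3})\big).$$
Taking $v=0$ gives the first half of (3.3). By the Markov property, given $T<\xi$, the full list of excursions is $(e_1,\dots,e_k)$ with probability
$$\nu(e_1)\cdots\nu(e_k)\,\big(1-\theta_y+O(\Lambda^{-3})\big)^{k-1}\big(\theta_y+O(\Lambda^{-3})\big).$$
Since $\theta_y$ is of order $\eta$, summing with the help of Lemma 3.3 gives the second half of (3.3), and (3.4). □

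PROPOSITION 3.1. *There is a number $c(A)\in[0,K]$ such that, for large $\Lambda$ and $w=\Lambda^3$,*
$$\frac2{\varrho^2}\mathbb E[\Sigma(\omega)]=\frac{c(A)}{\Lambda^2}+O(\Lambda^{-3}),\qquad \mathbb E_z[f_y(\omega)\mid T<\xi]=\frac{c(A)}{2\pi\Lambda}+O(\eta^2),$$
*uniformly in $z$ and $y\in\mathcal C$.*

PROOF. First allow any $\Lambda^2\le w\le\Lambda^4$. By (3.4) and (3.6), for $y\in\mathcal C$,
$$\mathbb E[f_y(\omega)]=\frac{2\log(\varrho/|y|)}{\Lambda_y}\big(\Gamma_0\theta_y-\Gamma_1\theta_y^2+O(\eta^3)\big).$$
Expand in $1/\Lambda$ and sum over $y$. The margin contributes $O(\varrho^2\Lambda^{-4})$. The core gives Riemann sums for the integrals of $\log(1/|u|)$ and $\log(1/|u|)\log(1-|u|^2)$ over the unit disk, with errors $O(\Lambda^{-3})$. The first of these integrals is $\pi/2$. Hence
$$\frac2{\varrho^2}\mathbb E[\Sigma(\omega)]=\frac{c_1(w)}{\Lambda^2}+\frac{c_2(w)}{\Lambda^3}+O(\eta^4), \tag{3.7}$$
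where $c_1(w)=12\pi\Gamma_0\log w$ and $c_2(w)=O(\log^2w)$ depend on $A$ and $w$, but not on $\varrho$.

Let $w\le w'\le2w$. By Lemma 3.2, replacing $w$ by $w'$ changes the left side of (3.7) by at most $KA/r^2=K/w^2$. Use this for the two radii $\varrho$ that give $\Lambda=w^{1/3}$ and $\Lambda=2w^{1/3}$. Solving the two linear relations yields
$$|c_1(w')-c_1(w)|\le Kw^{-2/3}\log^4w,\qquad|c_2(w')-c_2(w)|\le Kw^{-1/3}\log^4w.$$
These bounds are summable over dyadic $w$. So $c_2(w)=O(1)$, and $c_1(w)=c(A)+O(w^{-1/2})$ for some $c(A)\in[0,K]$. The claims now follow from (3.7) and (3.4). □

**4. Comparing the number of holes with the overlap.** Let $M$ be a positive integer for which $\Lambda=\log(x/M)$ is large. Put $\varrho=\sqrt{2n/M}$, so that this $\Lambda$ is the one of Section 3.3, and take $w=\Lambda^3$.

Let $\tau_0=0$ and $Y_i=S(\tau_i)$, where $\tau_i$ is the first integer time after $\tau_{i-1}$ at which $S$ is outside $D(Y_{i-1},\varrho)$. We call $Y$ the *skeleton*, and write $\mathcal F_i=\sigma(Y_0,\dots,Y_i)$. Given $Y$, the blocks $\omega_i=S[\tau_{i-1},\tau_i]$ are independent, and their laws are translates of the laws $\mathbb P_z$. Define
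$$q_i(y)=q_{Y_i-Y_{i-1}}(y-Y_{i-1}),\qquad \ell=\sum_{i=1}^Mq_i,\qquad J=\frac1{2n}\sum_y\ell(y)\big(1-e^{-\pi\ell(y)/\Lambda}\big).$$
We call $J$ the *overlap*. By (3.1), $0\le J\le\|\ell\|_1/(2n)\le K$.

PROPOSITION 4.1. *Outside an event of probability at most $K\exp(-M/(K\Lambda^8))$,*
$$\max_{i\le2M}|\tau_i-i\varrho^2|\le n\Lambda^{-4}, \tag{4.1}$$
*and for every integer $n'$ with $|n'-n|\le n\Lambda^{-4}$,*
$$\Big|\frac{\Lambda^2}xN_{n'}(A)-c(A)(1-J)\Big|\le\frac K\Lambda\big(1+J\log^2\Lambda\big). \tag{4.2}$$

PROOF. We may assume $M\ge\Lambda^8$. Call an event negligible if its probability satisfies the stated bound. Bernstein's maximal inequality gives (4.1) outside a negligible event.

Put $\omega=\omega_1\cup\dots\cup\omega_M$. Altering one block, with its starting point fixed, changes $\Sigma$ by at most $K\varrho^2$. Under (4.1), the traces $S[0,2n']$ and $\omega$ differ only within $KM\Lambda^{-4}$ blocks. By Lemma 3.2, and since $n/r^2\ge M$, outside a negligible event each $S[0,2n']$ has at most $Kx\Lambda^{-6}$ long holes. Finally, McDiarmid's inequality, applied conditionally on $Y$, shows that $\{|\Sigma(\omega)-\mathbb E[\Sigma(\omega)\mid Y]|>n\Lambda^{-4}\}$ is negligible. Thus, outside a negligible event,
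$$A\,N_{n'}(A)=\mathbb E[\Sigma(\omega)\mid Y]+O(n\Lambda^{-4}). \tag{4.3}$$
The variables $\mathbb E[\Sigma(\omega_i)\mid Y]$ are i.i.d. and lie in $[0,K\varrho^2]$. By Hoeffding's inequality and Proposition 3.1, outside a negligible event,
$$\sum_{i\le M}\mathbb E[\Sigma(\omega_i)\mid Y]=c(A)n\Lambda^{-2}+O(n\Lambda^{-3}). \tag{4.4}$$

We compare these two conditional means point by point. Fix $Y$ and $y$. Let $k(y)$ be the number of $i\le M$ for which $y-Y_{i-1}$ is in the margin, so that $\sum_yk(y)\le Kn\Lambda^{-4}$. Deleting those blocks changes $f_y(\omega)-\sum_if_y(\omega_i)$ by at most $2k(y)$. Each remaining block hits $D(y,r)$ with conditional probability
$$p_i=\pi\Lambda^{-1}q_i(y)(1+O(\eta))\le K\eta .$$
With all indices running over the remaining blocks, put
$$\Pi(y)=\sum_ip_i\Big(1-\prod_{j\ne i}(1-p_j)\Big).$$
Two or more blocks hit $D(y,r)$ with probability at most $\Pi(y)$. By (3.3) and independence, on this event all of them fail to seal $y$ with conditional probability at most $K\eta^2$. If only block $i$ hits, then $f_y$ takes the value $f_y(\omega_i)$. Proposition 3.1 therefore gives
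$$\mathbb E\Big[f_y(\omega)-\sum_{i\le M}f_y(\omega_i)\,\Big|\,Y\Big]=-\Big(\frac{c(A)}{2\pi\Lambda}+O(\eta^2)\Big)\Pi(y)+O(k(y)). \tag{4.5}$$
Next,
$$1-\prod_{j\neq i}(1-p_j)=\big(1-e^{-\pi\ell(y)/\Lambda}\big)(1+O(\eta))+O(p_i).$$
Together with the $\ell^2$ bound in (3.1), this yields
$$\sum_y\Pi(y)=2\pi n\Lambda^{-1}J\,(1+O(\eta))+O(n\Lambda^{-2}).$$
Summing (4.5) over $y$ and using (4.3) and (4.4), we obtain (4.2). □

**5. Two estimates for the overlap.**

5.1. *Small overlap.* We use the dyadic decomposition that Le Gall [12] applied to self-intersection local time. The step $Y_1/\varrho$ is symmetric and bounded by $2$, and its covariance is at least half the identity. Its characteristic function thus has modulus at most $e^{-|t|^2/8}$ in a fixed neighborhood of $0$. Esseen's concentration inequality [7] gives
$$\sup_v\mathbb P(|Y_m-v|\le4\varrho)\le K/(m+1). \tag{5.1}$$
Let $\Phi(v)=\Lambda v(1-e^{-\pi v/\Lambda})$. For $v,v'\ge0$,
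$$0\le\pi v^2-\Phi(v)\le Kv^3/\Lambda,\qquad 0\le\Phi(v+v')-\Phi(v)-\Phi(v')\le2\pi vv'. \tag{5.2}$$
For an interval $H$ of indices, put
$$\ell_H=\sum_{i\in H}q_i,\qquad U(H)=\frac1{|H|\varrho^2}\sum_y\Phi(\ell_H(y)).$$
Then $\Lambda J=U([1,M])$.

LEMMA 5.1. (a) *For $1\le m\le\Lambda^{10}$, $\mathbb E[U([1,m])]=2\log m+O(1)$.*

(b) *For all $m\ge1$, $\mathbb E\big[\big(\sum_y\ell_{[1,m]}(y)\ell_{[m+1,2m]}(y)\big)^2\big]\le Km^2\varrho^4$.*

PROOF. (a) By (2.1), (3.1) and the Cauchy–Schwarz inequality, for every $v\in\mathbb Z^2$,
$$\sum_yq_i(y)a(v-y)=\tfrac2\pi\|q_i\|_1\log(\varrho+|v-Y_i|)+O(\varrho^2).$$
By (5.1) and Jensen's inequality, $\mathbb E[\log(1+|Y_k|/\varrho)]=\frac12\log k+O(1)$. Also, since $\Delta a=\delta_0$,
$$\mathbb E[a(Y_j-y)-a(Y_{j-1}-y)\mid\mathcal F_{j-1}]=g(y-Y_{j-1}).$$
These three facts and (3.2) give, for $1\le k\le m$,
$$\sum_{j=i+1}^{i+k}\mathbb E\Big[\sum_yq_i(y)g(y-Y_{j-1})\Big]=\frac{\varrho^2}\pi\log k+O(\varrho^2).$$
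By (3.1), (3.2) and (5.1), replacing $g(y-Y_{j-1})$ by $q_j(y)$ changes the left side by at most $K\varrho^2\Lambda^{-4}\log^2\Lambda$. Summing over $i$, we get
$$\mathbb E\big[\|\ell_{[1,m]}\|_2^2\big]=\tfrac2\pi m\varrho^2(\log m+O(1)).$$
By (3.1) and (5.1), $\mathbb E[\sum_{j=i}^mq_j(y)\mid\mathcal F_i]\le K\log^2\Lambda$. Using this twice, $\mathbb E[\|\ell_{[1,m]}\|_3^3]\le Km\varrho^2\log^4\Lambda$. Part (a) now follows from (5.2).

(b) By (3.1), the sum over $y$ is at most $K\varrho^2$ times the number of pairs $0\le i,j\le m$ with $|Y_{m+j}-Y_{m-i}|\le2\varrho$. Consider two pairs $(i,j)$ and $(i',j')$. The difference of the two vectors is a signed sum of $|i-i'|+|j-j'|$ steps, and these are independent of the $i\wedge i'+j\wedge j'$ steps common to both vectors. By (5.1), both pairs are counted with probability at most
$$\frac K{(1+|i-i'|+|j-j'|)(1+i\wedge i'+j\wedge j')}.$$
These bounds sum to at most $Km^2$. □

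PROPOSITION 5.1. *Suppose that $M=2^kM_1$, where $k$ and $M_1$ are positive integers and $\Lambda\le2^k\le\Lambda^{10}$. Then*
$$\mathbb P(\Lambda J\le2k\log2-K)\le e^{-M_1},\qquad\mathbb P(\Lambda J\le2k\log2+K)\ge e^{-KM_1}.$$

PROOF. For $0\le j\le k$, partition $[1,M]$ into intervals of length $2^j$, which we say have level $j$. If $H$ has halves $H'$ and $H''$, put $X(H)=U(H)-\frac12(U(H')+U(H''))$. Within one level, these variables are i.i.d. By (5.2) and Lemma 5.1(b), they are nonnegative and have second moments at most $K$. For $H$ of level $k$,
$$U(H)=\underset{i\in H}{\mathrm{average}}\ U(\{i\})+\sum_{j=1}^k\ \underset{H'\subset H\text{ of level }j}{\mathrm{average}}\ X(H'), \tag{5.3}$$
and $0\le U(\{i\})\le K$.

Let $\bar X_j$ be the average of $X$ over all $2^{k-j}M_1$ intervals of level $j$. By (5.2), (5.3) and Lemma 5.1(a),
$$\Lambda J\ge\sum_j\bar X_j,\qquad\sum_j\mathbb E[\bar X_j]=2k\log2+O(1).$$
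A nonnegative variable $X$ satisfies $\mathbb E[e^{-t(X-\mathbb EX)}]\le e^{t^2\mathbb E[X^2]/2}$ for $t\ge0$. Hence
$$\mathbb P(\bar X_j\le\mathbb E[\bar X_j]-t)\le\exp(-2^{k-j}M_1t^2/K).$$
Take $t$ to be a large constant times $2^{-(k-j)/4}$, and sum over $j$. This proves the first bound.

For the second bound, we force the walk to drift. Let $m=2^k$, and let $H_1,\dots,H_{M_1}$ be the intervals of level $k$. Let $E_l$ be the event that, during the steps indexed by $H_l$, the skeleton stays within $2\sqrt m\varrho$ of its initial position and its real part increases by at least $\sqrt m\varrho$. These events are independent. By the invariance principle for triangular arrays, each has probability at least $1/K$.

On $E=\bigcap_lE_l$, the supports of $\ell_{H_l}$ and $\ell_{H_{l'}}$ are disjoint when $|l-l'|>6$. By (5.2), on $E$,
$$\Lambda J\le2k\log2+\frac1{M_1}\sum_l\Big(|U(H_l)-2k\log2|+\frac{2\pi}{m\varrho^2}\sum_{l<l'\le l+6}\sum_y\ell_{H_l}(y)\ell_{H_{l'}}(y)\Big).$$
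By (5.3), $U(H_l)$ has standard deviation at most $K+K\sum_j2^{-(k-j)/2}\le K$. Lemma 5.1 then shows that each term of the sum over $l$ has mean at most $K$. Such a term depends on the steps of at most seven intervals, so its mean given $E$ is also at most $K$. By Markov's inequality, $\mathbb P(\Lambda J\le2k\log2+K\mid E)\ge1/2$. □

5.2. *Large overlap.* In this subsection,
$$M=\lceil L^{10}\rceil,\qquad s=\sqrt{n/L},$$
and limits are taken as $x\to\infty$, uniformly in $A$. Note that $\Lambda\sim L$. Under the coupling (2.4), put $\mu=n^{-1}\int_0^n\delta_{B(t)/s}\,dt$. By scaling, $\mu$ has the law of $\mu_L$.

Let $\kappa_\varepsilon$ be the density of $B$ at an independent exponential time with mean $\varepsilon^2$. Put $F(v)=v(1-e^{-2\pi v})$ for $v\ge0$, and $F(v)=0$ for $v<0$. The function $F$ is Lipschitz.

LEMMA 5.2. *For every fixed $0<\varepsilon<1/2$, with $K$ independent of $\varepsilon$,*
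$$\limsup\frac1L\log\mathbb P\Big(\Big|J-\int F(\kappa_\varepsilon*\mu)\Big|>K\varepsilon^{1/4}\Big)\le-\frac1{K\varepsilon}.$$

PROOF. For $f$ on $\mathbb Z^2$, put $\hat f(z)=f(\lfloor sz\rfloor)/(2L)$, with integer parts taken coordinatewise. Then $\int|\hat f|=\|f\|_1/(2n)$. Since $\Lambda\sim L$ and $\int\hat\ell\le K$, we have $J=\int F(\hat\ell)+o(1)$ surely. We split $\ell$ into a smoothed occupation density, a martingale and a small remainder.

*The decomposition.* Let $m=2\varepsilon^2s^2$, so that $m/\varrho^2\sim\varepsilon^2L^9$. Let $p_t$ be the kernel of the continuous-time walk with jump rate one, and put
$$u=\int_0^\infty e^{-t/m}p_t\,dt,\qquad\psi=u/m.$$
Then $\|\psi\|_1=1$ and $\Delta u=\psi-\delta_0$. For $|z|\le2\varrho$,
$$\|u(\cdot+z)-u\|_1\le K\varrho\sqrt m,\qquad\|u(\cdot+z)-u\|_2^2\le K\varrho^2\log L. \tag{5.4}$$
The first bound follows from $\|p_t(\cdot+z)-p_t\|_1\le K|z|t^{-1/2}$. By Parseval's identity, the second quantity is at most $K\int_{\mathbb R^2}\min\{1,\varrho^2|t|^2\}(m^{-1}+|t|^2)^{-2}dt$, which gives the second bound.

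Let $\zeta_i$ be the function $q_i+u(\cdot-Y_i)-u(\cdot-Y_{i-1})$ minus its conditional mean given $\mathcal F_{i-1}$. By (3.2) and Dynkin's formula, that mean is $(g1_{\mathcal C}+g*\psi-g)(\cdot-Y_{i-1})$. With $W_j=\sum_{i\le j}\zeta_i$, we get
$$\ell=\ell'+W_M+\mathcal R,\qquad\ell'=\varrho^2\sum_{i\le M}\psi(\cdot-Y_{i-1}),$$
where, by (3.2) and (5.4),
$$\|\mathcal R\|_1\le2m+M\|g-g1_{\mathcal C}\|_1+M\|g*\psi-\varrho^2\psi\|_1=o(n).$$

*The martingale.* Let $\varphi(v)=\sqrt{1+v^2}-1$, so that $|\varphi'|\le1$ and $0\le\varphi''\le1$. By Taylor's formula,
$$\int\varphi(\hat W_M)\le\sum_{i\le M}\int\varphi'(\hat W_{i-1})\hat\zeta_i+\frac12\sum_{i\le M}\int\hat\zeta_i^2 .$$
By (3.1) and (5.4), the second sum is at most $KM\varrho^2\log L/(s^2L^2)=o(1)$. The first sum is a martingale with increments bounded by $K\varrho\sqrt m/n$. The squares of these bounds add up to at most $K\varepsilon^2/L$. Azuma's inequality gives, for large $x$,
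$$\mathbb P\Big(\int\varphi(\hat W_M)>2\sqrt\varepsilon\Big)\le e^{-L/(K\varepsilon)}. \tag{5.5}$$
Since $|F'(v)|\le K\min\{1,|v|\}$, for $v\ge0$, $v'\in\mathbb R$ and $0<\delta\le1$ we have
$$|F(v+v')-F(v)|\le K\big(\delta v+\varphi(v')/\delta\big),$$
as one sees by treating $|v'|\le\delta$ and $|v'|>\delta$ separately. Take $\delta=\varepsilon^{1/4}$ and note that $\int\hat\ell'=1$. Outside the event in (5.5), we obtain $|J-\int F(\hat\ell')|\le K\varepsilon^{1/4}$.

*The smoothed density.* Combine (4.1), (2.4) up to time $2n$, and the Gaussian bound for the oscillation of $B$ over times $2nL^{-4}$. Outside an event of probability $Ke^{-L^2/K}$,
$$|Y_{i-1}-B(t)|\le sL^{-1/4}\qquad\text{for all }i\le M,\ t\in[(i-1)n/M,\,in/M].$$
By the local central limit theorem and Scheffé's lemma, $s^2\psi(\lfloor s\,\cdot\rfloor)\to\kappa_\varepsilon$ in $L^1(\mathbb R^2)$. Translation is continuous in $L^1$, so outside the same event $\int|\hat\ell'-\kappa_\varepsilon*\mu|=o(1)$. Since $F$ is Lipschitz, the lemma follows. □

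PROPOSITION 5.2. *For $0<b<1$, $\ L^{-1}\log\mathbb P(J\ge1-b)\to-I(b)$.*

PROOF. Convolution with $\kappa_\varepsilon$ is continuous from the probability measures to $L^1$, both in the plane and on a torus. (Approximate $\kappa_\varepsilon$ in $L^1$ by a continuous density of compact support, and use Scheffé's lemma.) Hence $\int F(\kappa_\varepsilon*\cdot)$ is continuous.

For the lower bound, take $\phi\in C_c^\infty$ with $\int\phi^2=1$ and $\int F(\phi^2)>1-b$. Theorem 2.1 and Lemma 5.2, with $\varepsilon$ small, show that the lower limit is at least $-\mathcal E(\phi)$. By density in $H^1$ and continuity of $I$, the infimum of $\mathcal E$ over these $\phi$ is $I(b)$.

For the upper bound, we project to a torus, as in [3]. Let $\mathbb T$ have side $\varepsilon^{-2}$. Since $F$ is superadditive on $[0,\infty)$,
$$\int F(\kappa_\varepsilon*\mu)\le\int_{\mathbb T}F(\kappa_\varepsilon*\mu^{\mathbb T}).$$
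By Lemma 5.2 and Theorem 2.1, it is enough to bound $\mathcal E(\phi)$ from below when $\phi\in H^1(\mathbb T)$ satisfies
$$\int_{\mathbb T}\phi^2=1,\qquad\int_{\mathbb T}F(\kappa_\varepsilon*\phi^2)\ge1-b-K\varepsilon^{1/4}.$$
We may assume $\mathcal E(\phi)\le I(b)$. Then
$$\int_{\mathbb T}|\kappa_\varepsilon*\phi^2-\phi^2|\le K\varepsilon\int_{\mathbb T}|\nabla(\phi^2)|\le K\varepsilon\sqrt{I(b)}.$$

Choose a compactly supported $\chi:\mathbb R^2\to[0,1]$ with $|\nabla\chi|\le K\varepsilon$, equal to $1$ on a square of side $\varepsilon^{-2}-\varepsilon^{-1}$, such that the translates of $\chi^2$ by $\varepsilon^{-2}\mathbb Z^2$ sum to $1$. Extend $\phi$ periodically and put $\phi_z=\phi\,\chi(\cdot-z)$. Then $\int\phi_z^2=1$. The cross terms in the energy cancel, so $\mathcal E(\phi_z)\le\mathcal E(\phi)+K\varepsilon^2$. Averaging over $z$, we find a $z$ with $\int F(\phi_z^2)\ge\int_{\mathbb T}F(\phi^2)-2\varepsilon$. For small $\varepsilon$, it follows that
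$$\mathcal E(\phi)\ge I(b+K\varepsilon^{1/4})-K\varepsilon^2 .$$
Now let $\varepsilon\to0$. □

**6. Main results.** With $M=\lceil L^{10}\rceil$, Proposition 4.1 shows that outside an event of probability $Ke^{-L^2/K}$,
$$\frac{L^2}xN_{n'}(A)=c(A)(1-J)+o(1)\qquad\text{for all }|n'-n|\le nL^{-4}. \tag{6.1}$$

LEMMA 6.1. *The ratio $c(A)/A$ depends only on $\lceil A\rceil$. Moreover, $c(A)\to2\pi$ as $A\to\infty$, and $c(A)\ge1/K$.*

PROOF. By Proposition 5.2, $J\to0$ in probability. So $L^2x^{-1}N_n(A)-c(A)\to0$ in probability as $x\to\infty$, uniformly in $A$.

For fixed $A$, this says that $c(A)/A$ is the limit in probability of $n^{-1}N_n(A)\log^2n$. Hence $c(A)/A$ is nonincreasing and depends only on $\lceil A\rceil$.

For $A=n^{1-\delta}$ with $\delta$ small, comparison with (1.1) gives $c(n^{1-\delta})\to2\pi$. Since $\lceil n^{1-\delta}\rceil$ runs through all positive integers, $c(A)\to2\pi$. The lower bound then follows from the monotonicity of $c(A)/A$. □

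PROOF OF THEOREM 1.2. Part (a) follows from (6.1), Lemma 6.1, Proposition 5.2 and the continuity of $I$.

For (b), let $t=\pm t_0$, where $t_0$ is a large constant, and assume that $\lambda$ and $L-\lambda$ are large in terms of $t_0$. Choose
$$\lambda^9\le2^k<2\lambda^9,\qquad M_1=\lceil xe^{-\lambda-t}\rceil,\qquad M=2^kM_1 .$$
Then $\Lambda+k\log2=\lambda+t+O(1)$ and $k=O(\log\Lambda)$, and Proposition 5.1 applies. The exceptional event of Proposition 4.1 has probability at most $Ke^{-\lambda M_1/K}$. Note that
$$\frac1{\Lambda^2}\Big(1-\frac{2k\log2+O(1)}\Lambda\Big)=\frac1{(\Lambda+k\log2+O(1))^2}.$$
Outside the exceptional event, (4.2) and Lemma 6.1 therefore give
$$\Lambda J>2k\log2-K\ \Longrightarrow\ N_{n'}(A)\le c(A)x/(\lambda+t-K')^2,$$
$$\Lambda J\le2k\log2+K\ \Longrightarrow\ N_{n'}(A)\ge c(A)x/(\lambda+t+K')^2 .$$
Here $K$ is the constant of Proposition 5.1, and $K'$ does not depend on $t_0$. Fix $t_0>K'$.

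With $t=t_0$, the probability in (b) is at most $e^{-M_1}+Ke^{-\lambda M_1/K}\le e^{-M_1/2}$. With $t=-t_0$, it is at least $e^{-KM_1}-Ke^{-\lambda M_1/K}\ge\frac12e^{-KM_1}$. In both cases $M_1$ is of order $xe^{-\lambda}$. □

We need the upper bounds in a maximal form.

LEMMA 6.2. *Let $Z^-$ and $Z^+$ be the infimum and the supremum of $Z_{n'}(A)$ over $n\le n'\le2n$ and admissible $A\le n/t$. As $t\to\infty$, uniformly in $n$,*
$$\mathbb P(Z^-\le b)\le t^{-I(b)+o(1)}\quad(0<b<1),\qquad\mathbb P(Z^+\ge b)\le\exp\big(-t^{1-1/\sqrt b+o(1)}\big)\quad(b>1).$$

PROOF. The upper bounds of Theorem 1.2 were derived from Proposition 4.1. They therefore also bound the probability that the deviation occurs at some $n'$ with $|n'-n|\le nL^{-4}$. For fixed $A$, we can cover $[n,2n]$ by $KL^4$ such windows.

Given $\varepsilon>0$, choose an increasing sequence of integers that starts at the least admissible value, is consecutive up to a large constant, and from then on has ratios in $[1+\varepsilon/2,1+\varepsilon]$. By Lemma 6.1 and the monotonicity of $N_{n'}$, for large $t$ each $Z_{n'}(A)$ lies between $(1-K\varepsilon)Z_{n'}(A')$ and $(1+K\varepsilon)Z_{n'}(A'')$, for some terms $A',A''\le2A$ of the sequence.

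The corresponding values of $x$ are at least $t/2$, and each dyadic interval contains a number of them that is bounded in terms of $\varepsilon$. Sum the bounds over these values and over the windows, and then let $\varepsilon\to0$. □

PROOF OF THEOREM 1.1. The claims about $c$ are in Proposition 3.1 and Lemma 6.1.

Apply Lemma 6.2 with $n=2^j$ and $t=x_n/2$. This covers all $n'\in[n,2n]$ and $A\le A_{n'}$. The first bound is summable in $j$ if $\alpha I(b)>1$, and the second is summable if $\beta(1-1/\sqrt b)>1$. By the Borel–Cantelli lemma, the lower limit of $\inf_{A\le A_n}Z_n(A)$ is at least the stated value, and the upper limit of $\sup_{A\le A_n}Z_n(A)$ is at most the stated value. If $\alpha=\infty$, then $\beta=\infty$, and this is the uniform strong law.

For the reverse inequalities, first suppose that $0<b<1$ and $\alpha I(b)<1$. Choose $\alpha'>\alpha$ with $\alpha'I(b)<1$, and put
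$$n_k=\lceil\exp(k\log^2k)\rceil,\qquad\mathcal K=\{k:x_{n_k}\le(\log n_k)^{\alpha'}\}.$$
Since $x_n$ is nondecreasing, there are arbitrarily large $m$ such that $x_n\le(\log n)^{\alpha'}$ throughout $[\sqrt m,m]$. Such an interval contains $(\log m)^{1-o(1)}$ of the $n_k$. Hence
$$\sum_{k\in\mathcal K,\,k\ge2}(\log n_k)^{-\gamma}=\infty\qquad\text{for every }\gamma<1. \tag{6.2}$$

For large $k\in\mathcal K$, consider the walk between times $2n_{k-1}$ and $2n_k$, with parameters $n=n_k-n_{k-1}$, $A=A_{n_k}$ and $r=L^3\sqrt A$. Here $x\sim x_{n_k}$. Let $E_k$ be the event that this walk satisfies $Z_n(A)\le b$ and $V_r(2n)\le KxL^{-6}$. These events are independent. By Theorem 1.2(a) and Lemma 3.2,
$$\mathbb P(E_k)\ge x^{-I(b)+o(1)}-e^{-xL^{-6}}\ge(\log n_k)^{-\gamma}$$
for some $\gamma<1$. By (6.2), almost surely infinitely many $E_k$ occur.

We now add back the initial part of the path. The ratio $n_k/n_{k-1}$ grows faster than any power of $\log n_k$. By the law of the iterated logarithm, almost surely $S[0,2n_{k-1}]$ has diameter at most $\sqrt A$ for all large $k\in\mathcal K$. Adding it changes $\Sigma/A$ by at most $Kr^2/A=KL^6$. It counts as one more set in Lemma 3.1, so on $E_k$ there are at most $KxL^{-6}$ long holes, with or without it. Both errors are $o(x/L^2)$. Hence $\liminf Z_n(A_n)\le b$, which proves the formula for the lower limit.

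Next suppose that $b>1$ and $\beta(1-1/\sqrt b)<1$, and choose $\beta'>\beta$ with the same property. Repeat the argument with $\mathcal K=\{k:x_{n_k}\le(\log\log n_k)^{\beta'}\}$, and with $Z_n(A)\ge b$ in the definition of $E_k$. Then (6.2) still holds, and Theorem 1.2(b) gives
$$\mathbb P(E_k)\ge\exp(-Kx^{1-1/\sqrt b})-e^{-xL^{-6}}\ge(\log n_k)^{-1/2}$$
for large $k\in\mathcal K$. Thus $\limsup Z_n(A_n)\ge b$, which settles the case $\beta<\infty$. If $\beta=\infty$, then $\limsup Z_n(A_n)\ge1$ because $Z_n(A_n)\to1$ in probability. □

REMARK. We have not determined the rate of convergence in the strong law, nor the exact constant in the exponent of Theorem 1.2(b).

## APPENDIX: THE RATE FUNCTION

For $t\ge0$, let
$$\Psi(t)=\inf\Big\{\int\phi^2e^{-2\pi t\phi^2}:\ \phi\in H^1(\mathbb R^2),\ \int\phi^2=1,\ \mathcal E(\phi)=1\Big\}.$$
For $t>0$, the substitution $\phi\mapsto\sqrt t\,\phi(\sqrt t\,\cdot)$ shows that $\Psi(t)$ is the infimum of $\int\phi^2e^{-2\pi\phi^2}$ over normalized functions of energy $t$. It is therefore enough to show that $\Psi$ is a decreasing homeomorphism of $[0,\infty)$ onto $(0,1]$, for then $I=\Psi^{-1}$.

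Regard $\Theta=\phi^2$ as a random variable under the probability measure $\phi^2dz$. The integral defining $\Psi$ is then $\mathbb E[e^{-2\pi t\Theta}]$. Ladyzhenskaya's inequality $\int\phi^4\le K\int\phi^2\int|\nabla\phi|^2$ gives $\mathbb E[\Theta]\le K$. So $\Psi$ is Lipschitz, and $\Psi(t)\ge e^{-Kt}$ by Jensen's inequality. Clearly $\Psi(0)=1$. A single test function shows that $\Psi(t)<1$ for $t>0$, and that $\Psi(t)\to0$ as $t\to\infty$.

Finally, fix $0<t<t'$. Along a minimizing sequence for $\Psi(t)$, the quantity $\mathbb E[e^{-2\pi t\Theta}]$ stays away from $1$, while $\mathbb E[\Theta]\le K$. So there is a $\delta>0$ with $\mathbb P(\delta\le\Theta\le1/\delta)\ge\delta$ along the sequence. Then $\mathbb E[e^{-2\pi t\Theta}-e^{-2\pi t'\Theta}]$ stays away from $0$, and $\Psi(t')<\Psi(t)$.
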